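\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remk}[thm]{Remark}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb{R}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\K}{{\mathbb{K}}}
\newcommand{\Scal}{{\mathcal S}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Recovering a translation surface from its ellipses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Broughton and Judge attached to a translation surface a two dimensional
complex of immersed ellipses and strips. Their main theorem says that this
complex, together with the shapes of its vertices, determines the surface up
to homothety. We give a short proof. The shapes determine each inscribed
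triangle up to homothety, and a convex polygon of ellipses through a saddle
connection shows that these homotheties fit together on a Delaunay
triangulation. We also show that, outside one explicit family of surfaces,
each shape preserving isomorphism of complexes is induced by a homothety.
\end{abstract}

\maketitle

\section{Introduction}

A translation surface is a connected surface with an atlas whose changes of
chart are translations. Let $Y$ be obtained from a closed translation surface
by deleting a finite nonempty set that contains the singular points. The
surfaces $X$ and $X'$ in this paper are connected covers, of finite or
infinite degree, of such surfaces. The points added in the metric completion
are called {\em cone points}.

Ellipse interiors and strips can be immersed in $X$ by maps that are
translations in charts. Broughton and Judge \cite{BJ} studied the space
$\Scal_3(X)$ of those that have three noncollinear cone points on their
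boundary. It is a two dimensional cell complex. The ellipses with exactly
three cone points make up the $2$-cells, and those with exactly four make up
the $1$-cells. The remaining ellipses and the strips are the vertices.

By a {\em homothety} we mean a map $x\mapsto rx+v$ of the plane with
$r\neq 0$, or a homeomorphism of translation surfaces that has this form in
charts. The {\em ratio} $r$ must be allowed to be negative, because ellipses
and strips are centrally symmetric. Our purpose is to give a short proof of
the main theorem of \cite{BJ}.

\begin{thm}[Broughton--Judge] \label{Main}
Let $\Phi$ be an isomorphism of the cell complex $\Scal_3(X)$ onto
$\Scal_3(X')$. If $U$ and $\Phi(U)$ are homothetic for each vertex $U$, then
there is a homothety $\phi:X\to X'$.
\end{thm}

No condition on orientations is imposed, and any homeomorphism between the
complexes is an isomorphism (Remark \ref{Homeo}).

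The proof in \cite{BJ} takes place on the universal cover. It orients the
$2$-cells, analyses the links of both kinds of vertices, builds a bijection
between cone points, and shows that corresponding saddle connections are
parallel. A homotopy equivalence is then used to return to $X$. The proof
given here takes place on $X$ and has two steps. First, each $2$-cell
corresponds to a triangle $T$ in $X$, and we show that $\Phi(T)$ is homothetic
to $T$. Second, we show that these homotheties agree along the edges of one
Delaunay triangulation.

The version of the theorem in \cite[\S 15]{BJ} also asserts that $\phi$
induces $\Phi$.\footnote{Section numbers in \cite{BJ} refer to the arXiv
version.} This fails for the once-punctured torus (Example \ref{Torus}), but
it holds with few exceptions. Call $X$ a {\em staircase} if it is tiled by
parallelograms with corners at cone points, and some homothety $X\to X$
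restricts to the half-turn on every tile.

\begin{thm} \label{Induce}
If $X$ is not a staircase, and in particular if $X$ is simply connected, then
$\phi$ can be chosen to carry each cell $A$ to $\Phi(A)$.
\end{thm}

As in \cite{BJ}, Theorem \ref{Main} leads to a description of the Veech group
$\Gamma(X)$, the group of differentials of the orientation preserving affine
homeomorphisms of $X$.

\begin{coro} \label{VeechGroup}
Let $X$ have finite area and let $g\in SL_2(\R)$. Then $g$ or $-g$ belongs to
$\Gamma(X)$ if and only if $\Scal_3(X)$ has an automorphism $\Phi$ such that
$\Phi(U)$ is homothetic to $gU$ for each vertex $U$.
\end{coro}

Several ideas below come from \cite{BJ}, although none of its lemmas is
assumed. These are the use of quadratic polynomials and of the coordinates
(\ref{qt}), the list of cells at a rigid ellipse, the use of $3$-cycles in its
directed link, and the principle that this link determines the directions of
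the sides of the inscribed polygon. The list of cells is a case of Gale's
evenness condition \cite{Gale}. The way in which the Delaunay decomposition
varies under linear maps was studied by Veech \cite{Veech} and Bowman
\cite{Bowman}. The plan of recognizing triangles and then their gluing also
appears in the work of Pan \cite{Pan} and of Disarlo, Randecker and Tang
\cite{DRT} on the saddle connection complex, which we do not use. The main new
ingredients are the extremal argument in Proposition \ref{Triangle} and the
gluing argument in Lemma \ref{Glue}. They make the links of strips, the
bijection of cone points and the universal cover unnecessary.

\vspace{.3cm}

\paragraph{{\bf Outline of paper}}
In \S\ref{Prelim} we collect basic facts about immersions. In \S\ref{Complex}
we define the complex and identify each closed cell with a convex set of
shapes. In \S\ref{Link} we read off directions from the link of an ellipse. The
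two steps of the proof of Theorem \ref{Main} occupy \S\ref{Triangles} and
\S\ref{Gluing}. Theorem \ref{Induce} is proved in \S\ref{Induced} and Corollary
\ref{VeechGroup} in \S\ref{SectionVeech}.

\vspace{.3cm}

\paragraph{{\bf Notation}}
The following symbols are used throughout.

\vspace{.2cm}

\begin{tabular}{lll}
$Z(U)$ & \S\ref{Prelim} & cone points on the boundary of $U$\\
$D_o$ & \S\ref{Prelim} & positions of the cone points visible from $o$\\
$\underline q$ & \S\ref{Prelim} & part of degree two of the polynomial $q$\\
$[U]$, $\K$ & \S\ref{Complex} & shape of $U$, and the disc of all shapes\\
$P_A$ & \S\ref{Complex} & shapes of the subconics that circumscribe $A$\\
$\phi_T$ & \S\ref{Triangles} & homothety from $T$ onto $\Phi(T)$
\end{tabular}

\section{Preliminaries on immersed convex sets} \label{Prelim}

An {\em immersion} of an open convex set $K\subset\R^2$ is a map $K\to X$ that
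is a translation in charts. We identify immersions that differ by a
translation of the plane, and we usually denote an immersion by its domain. An
immersion extends continuously to a map from $\overline K$ to the completion
of $X$. The points of $\partial K$ sent to cone points are called the {\em cone
points of $K$}, and they form the set $Z(K)$.

For $o\in X$, let $D_o$ be the set of vectors $v$ such that the straight path
leaving $o$ with velocity $v$ first reaches a cone point at time $1$. This set
does not change if $o$ is replaced by its image in $Y$. The following facts are
standard.

\begin{itemize}
\item[(F1)] Each bounded subset of $\R^2$ contains only finitely many points
of $D_o$.
\item[(F2)] An open convex set $K\ni 0$ has an immersion with $0\mapsto o$ if
and only if $K\cap D_o=\emptyset$. The immersion is unique, and
$Z(K)=\partial K\cap D_o$.
\item[(F3)] The radius of an immersed disc is at most the diameter of $Y$. In
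particular, the interior of a parabola cannot be immersed.
\end{itemize}

The only other result that we quote is the existence of the Delaunay
decomposition. From now on, `ellipse' means the interior of an ellipse.

\begin{thm} \label{Delaunay}
Fix a planar ellipse $E$. Let $U$ range over the immersed ellipses that are
homothetic to $E$ and have at least three cone points. The convex hulls of the
sets $Z(U)$ are the faces of a side-to-side tiling of $X$.
\end{thm}

For $X=Y$ and $E$ round, this is \cite[Definition 3 and Proposition 4]{BS}; see
also \cite{MS}. The general case follows by applying a linear map and lifting
to $X$.

\begin{lem} \label{Strip}
If an immersed strip has a cone point on each boundary line, then the cone
points on each line form a bi-infinite periodic sequence.
\end{lem}

\begin{proof}
Let $f:S\to Y$ be the projected immersion. Since $Y$ has finite area,
$f(x)=f(x+v)$ for some $x$ and some $v\neq0$. By uniqueness, this identity
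holds on all of $S\cap(S-v)$. If $v$ were not parallel to $S$, then one
boundary line of $S$ would lie in $S-v$ and would have no cone point. Hence $v$
is a period of $f$.
\end{proof}

A {\em quadratic polynomial} is a polynomial $q$ on $\R^2$ of degree at most
two, and $\underline q$ denotes its homogeneous part of degree two. Given five
points on the boundary of an ellipse, some product of two affine functions
vanishes at any chosen four of them and not at the fifth. Thus up to five such
points impose independent conditions on $q$. In particular, distinct ellipses
share at most four boundary points.

\begin{lem} \label{Perturb}
Let $U=\{q<0\}$ be an immersed ellipse with $0\in U$. For each quadratic
polynomial $p$ close enough to $q$, the set $\{p<0\}$ is an ellipse containing
$0$. It has an immersion that agrees with that of $U$ near $0$ if and only if
$p\geq0$ on $Z(U)$. Its cone points are then the zeros of $p$ in $Z(U)$.
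\end{lem}

\begin{proof}
Let $o$ be the image of $0$. The sets $\{p\leq0\}$ stay in a fixed bounded set,
which contains finitely many points of $D_o$. At those that are not in $Z(U)$
we have $q>0$, and hence $p>0$. Now apply (F2).
\end{proof}

\section{The cell complex and the disc of shapes} \label{Complex}

Following \cite{BJ}, we call an immersed ellipse or strip a {\em subconic}. Let
$\Scal_3(X)$ be the set of subconics $U$ such that $Z(U)$ contains three
noncollinear points. Such a $U$ is {\em rigid} if it has at least five cone
points. The rigid subconics are the {\em vertices} of $\Scal_3(X)$.

If $U\in\Scal_3(X)$ is not rigid, then it is an ellipse by Lemma \ref{Strip}.
Restricting it to the interior of the convex hull of $Z(U)$ gives an immersed
triangle or quadrilateral. The ellipses that give the same triangle form a
{\em $2$-cell}, and those that give the same quadrilateral form a
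{\em $1$-cell}. We use one letter for a cell and its polygon, and we call the
vertices of a polygon {\em corners}.

A subconic $U$ {\em circumscribes} an immersed polygon $A$ if $A$ is a
restriction of $U$ with corners in $Z(U)$. The {\em faces} of a cell $A$ are the
cells whose members circumscribe $A$. This is the cell structure of
\cite[\S 9]{BJ}, taken modulo the deck group. An {\em isomorphism} is a bijection
between cells that preserves dimension and, in both directions, the face
relation.

Each subconic has the form $U=\{q<0\}$ with $\underline q$ nonzero and positive
semidefinite. Identify $\R^2$ with $\C$. Then $\underline q$ is a positive
multiple of
\begin{equation} \label{Klein}
 x~\longmapsto~|x|^2+\re(\bar w x^2)
\end{equation}
for a unique $w$ in the closed unit disc $\K$. We call $[U]=w$ the {\em shape} of
$U$. Two subconics are homothetic exactly when they have the same shape.
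Ellipses have shapes in the interior of $\K$, and strips have shapes on the
boundary. Linear maps of $\R^2$ act on $\K$ by projective transformations. We
are free to apply the same linear map to $X$ and to $X'$.

Consider a triangle with corners $a_1,a_2,a_3$ and barycentric coordinates
$\lambda_1,\lambda_2,\lambda_3$. The quadratic polynomials that vanish at the
corners are
\begin{equation} \label{qt}
 q_t~=~-(t_1\lambda_2\lambda_3+t_2\lambda_3\lambda_1+t_3\lambda_1\lambda_2),
 \qquad t\in\R^3 .
\end{equation}
Here $t_1=\underline{q_t}(a_2-a_3)$, and similarly for $t_2$ and $t_3$. Hence
$t\mapsto\underline{q_t}$ is a linear isomorphism onto the space of quadratic
forms. In particular, {\em a planar ellipse or strip is determined by its shape
and three noncollinear boundary points}.

For a cell $A$ of dimension $1$ or $2$, let $P_A\subset\K$ be the set of shapes
of the subconics that circumscribe $A$. Each point of $P_A$ comes from just one
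of these subconics.

\begin{prop} \label{Hull}
The set $P_A$ is compact and convex, and has the same dimension as $A$. It is
the convex hull of the shapes of the vertices that are faces of $A$.
\end{prop}

\begin{proof}
Choose three corners of $A$, place the origin inside their triangle, and let
$o$ be its image. A shape determines $t$ up to a positive factor. The $t_i$ are
nonnegative and not all zero, so $\{q_t<0\}$ is a convex set containing the
origin. It is an ellipse, a strip, or the interior of a parabola. By (F2) and
(F3), the shape belongs to $P_A$ if and only if $q_t\geq0$ on $D_o$ and $q_t$
vanishes at the fourth corner of $A$, if there is one. These conditions are
linear in $t$, so $P_A$ is compact and convex. Its dimension is found by
applying Lemma \ref{Perturb} to an ellipse in the cell $A$.

Suppose that $U=\{q<0\}$ circumscribes $A$ and is not rigid. Some quadratic
polynomial $p$ that is not proportional to $q$ vanishes on $Z(U)$. For small
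$\epsilon>0$, both $q+\epsilon p$ and $q-\epsilon p$ define ellipses that
circumscribe $A$. Hence $[U]$ is not an extreme point of $P_A$. A compact convex
set is the convex hull of its extreme points, and the last claim follows.
\end{proof}

From here through \S\ref{Induced}, $\Phi$ is as in Theorem \ref{Main}.
Proposition \ref{Hull} gives
\begin{equation} \label{SameP}
 P_{\Phi(A)}~=~P_A .
\end{equation}

Let $U$ be an immersed ellipse. Two distinct subsets of $Z(U)$ with at least
three points cannot be translates of one another, for the translation would
preserve $U$. We may therefore regard the cells that $U$ circumscribes as
subsets of $Z(U)$. The face relation between them is reverse inclusion.

\begin{lem} \label{Realize}
A set $Z\subset Z(U)$ with three or four points is a cell if and only if some
quadratic polynomial $p$ vanishes on $Z$ and is positive on $Z(U)\setminus Z$.
In particular, any three corners of a $1$-cell form a $2$-cell.
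\end{lem}

\begin{proof}
Place the origin inside the convex hull of $Z$, so that $Z(U)\subset D_o$. If
$\{p<0\}$ is an ellipse in the cell $Z$, then $p$ has the stated property by
(F2). Conversely, if $U=\{q<0\}$, apply Lemma \ref{Perturb} to $q+\epsilon p$.
For the last claim, take $U$ in the $1$-cell and recall that its four cone
points impose independent conditions.
\end{proof}

\section{The link of a rigid ellipse} \label{Link}

Let $U$ be a rigid ellipse. After a linear map and a translation, it is the
unit disc $\{|x|^2-1<0\}$. List its $n\geq5$ cone points counterclockwise as
$x_j=\exp(\sqrt{-1}\,\theta_j)$, where $\theta_j$ is increasing and
$\theta_{j+n}=\theta_j+2\pi$. Indices of points are read modulo $n$. The side
$e_j=[x_j,x_{j+1}]$ of the inscribed polygon has outward unit normal
\[ \nu_j~=~\exp\left(\sqrt{-1}\,(\theta_j+\theta_{j+1})/2\right). \]
The affine function $\ell_j(x)=\re\left(\bar\nu_j(x_j-x)\right)$ vanishes on
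$e_j$ and is positive at the other cone points. When $e_i$ and $e_j$ are
disjoint, set
\[ Q_{i,j}~=~Q_{j,i}~=~\{x_i,x_{i+1},x_j,x_{j+1}\}. \]
Since $n\geq5$, this set determines the unordered pair $\{i,j\}$ modulo $n$.

\begin{lem} \label{Evenness}
The $1$-cells that $U$ circumscribes are the $Q_{i,j}$. Each $2$-cell that $U$
circumscribes has some $e_i$ as a side.
\end{lem}

\begin{proof}
Taking $p=\ell_i\ell_j$ in Lemma \ref{Realize} shows that $Q_{i,j}$ is a cell.
Conversely, let $Z$ and $p$ be as in that lemma. On the unit circle, $p$ is a
nonzero trigonometric polynomial of degree at most two. Counted with
multiplicity, it has at most four zeros, and an even number of them on any arc
at whose ends it is positive. If $Z$ has four points, it follows that each
maximal run of consecutive points of $Z$ has even length, and so $Z$ is some
$Q_{i,j}$. If $Z$ had three points with no two consecutive, then $p$ would have
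at least six zeros.
\end{proof}

The polynomials that vanish on $Q_{i,j}$ are spanned by $|x|^2-1$ and
$\ell_i\ell_j$. For small $\epsilon$, the polynomial
$|x|^2-1+\epsilon\ell_i\ell_j$ is nonnegative on $Z(U)$ exactly when
$\epsilon\geq0$. The part of degree two of $2\ell_i\ell_j$ is
\[ 2\re(\bar\nu_ix)\re(\bar\nu_jx)~=~
   \re(\bar\nu_i\nu_j)\,|x|^2+\re\left(\overline{\nu_i\nu_j}\,x^2\right). \]
Comparing with (\ref{Klein}), we find that
\begin{equation} \label{Direction}
 P_{Q_{i,j}}\ \text{is a segment that issues from $0$ in the direction }
 \nu_i\nu_j .
\end{equation}

Draw an arrow $Q\to\widetilde Q$ between two of these $1$-cells if they are
faces of a common $2$-cell and the direction of $P_{\widetilde Q}$ is obtained
from that of $P_Q$ by a counterclockwise rotation through an angle in $(0,\pi)$.
The resulting directed graph is the {\em link} of $U$.

\begin{lem} \label{Arrows}
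The link has two kinds of arrows:
\[ \text{short: }\ Q_{i,j-1}\to Q_{i,j}\ \text{ whenever both are defined},
 \qquad \text{long: }\ Q_{i-1,i+1}\to Q_{i,i+2}. \]
An arrow is long if and only if its tail is joined to its head by a directed
path of length two.
\end{lem}

\begin{proof}
Two of the $1$-cells are faces of a common $2$-cell exactly when they share
three points. A triple $\{x_i,x_{i+1},x_j\}$ that is not consecutive lies only
in $Q_{i,j-1}$ and $Q_{i,j}$. By (\ref{Direction}), the angle from the first to
the second is $(\theta_{j+1}-\theta_{j-1})/2$. The triple
$\{x_i,x_{i+1},x_{i+2}\}$ lies only in $Q_{i-1,i+1}$ and $Q_{i,i+2}$, and the
angle is $(\theta_{i+3}-\theta_{i-1})/2$. Both angles are in $(0,\pi)$, because
$n\geq5$.

For a long arrow we have the path $Q_{i-1,i+1}\to Q_{i-1,i+2}\to Q_{i,i+2}$.
Modulo $n$, a short arrow raises the sum of the two indices by $1$, and a long
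arrow raises it by $2$. A path of length two raises it by $2$, $3$ or $4$, and
so cannot join the tail of a short arrow to its head.
\end{proof}

\begin{prop} \label{Parallel}
If the triple $T=\{x_i,x_{i+1},x_j\}$ is not consecutive, then the triangle
$\Phi(T)$ has a side parallel to $e_i$.
\end{prop}

\begin{proof}
The vertex $\Phi(U)$ is also a round disc. Denote the objects attached to it by
primes. By (\ref{SameP}), $\Phi$ gives an isomorphism of the two links, and by
Lemma \ref{Arrows} it preserves the kind of each arrow. The long arrows form a
single directed cycle of length $n$. Hence $n'=n$, and after a cyclic
renumbering, $\Phi(Q_{i,i+2})=Q'_{i,i+2}$ for all $i$.

For $2\leq k\leq n-3$, the short arrows leaving $Q_{i,i+k}$ end at $Q_{i,i+k+1}$
and, if $k\geq3$, at $Q_{i+1,i+k}$. The indices of the latter differ by $k-1$.
Induction on $k$ therefore gives $\Phi(Q_{i,j})=Q'_{i,j}$ whenever $Q_{i,j}$ is
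defined.

Now (\ref{SameP}) and (\ref{Direction}) give $\nu_i\nu_j=\nu'_i\nu'_j$ for these
pairs. Thus $\rho_i=\nu'_i/\nu_i$ satisfies
$\rho_i\rho_{i+2}=\rho_i\rho_{i+3}=1$ for all $i$. So $\rho_i$ is a constant
whose square is $1$, and $e'_i$ is parallel to $e_i$. Finally,
$T=Q_{i,j-1}\cap Q_{i,j}$, and so $\Phi(T)=Q'_{i,j-1}\cap Q'_{i,j}$ has $e'_i$
as a side.
\end{proof}

\section{Triangles and quadrilaterals} \label{Triangles}

\begin{prop} \label{Triangle}
For each $2$-cell $T$, the triangles $T$ and $\Phi(T)$ are homothetic.
\end{prop}

\begin{proof}
It suffices to show that each side $e$ of $T$ is parallel to a side of
$\Phi(T)$. Use the coordinates (\ref{qt}), with $e=[a_2,a_3]$.

Suppose that $t_1$ vanishes somewhere on $P_T$. Then a strip $U$ parallel to $e$
circumscribes $T$. The strip $\Phi(U)$ is parallel to $e$ and circumscribes
$\Phi(T)$. Two corners of $\Phi(T)$ lie on one of its boundary lines, and they
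give the required side.

Otherwise $t_2t_3/t_1^2$ is a continuous function on the compact set $P_T$. It
is positive at ellipses. It vanishes at strips, since a circumscribing strip is
parallel to a side of $T$. Its maximum is therefore attained at an ellipse
$U=\{q_t<0\}$. The corners of $T$ cut $\partial U$ into three open arcs. On the
arc opposite $a_k$, the coordinate $\lambda_k$ is negative and the other two are
positive.

If the arc opposite $a_2$ had no cone point, then $-\lambda_3\lambda_1$ would be
nonnegative on $Z(U)$. By Lemma \ref{Perturb} we could then increase $t_2$,
contrary to maximality. So this arc has a cone point, and likewise so does the
arc opposite $a_3$. Hence $U$ is rigid, and $a_1$ is adjacent to neither $a_2$
nor $a_3$ in the cyclic order on $Z(U)$. By Lemma \ref{Evenness}, $e$ is one of
the sides $e_i$. Proposition \ref{Parallel} now applies.
\end{proof}

The homothety from the planar triangle $T$ onto the planar triangle $\Phi(T)$ is
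unique. Composing it with the immersion of $\Phi(T)$ gives a map
$\phi_T:T\to X'$, which we extend continuously to the sides of $T$.

\begin{lem} \label{Quadrilateral}
Let $T_1$ and $T_2$ be two of the four triangles in a $1$-cell $Q$. Each
$\phi_{T_k}$ extends to a homothety from $Q$ onto $\Phi(Q)$. If the two
extensions are different, then $Q$ is a parallelogram, they differ by its
half-turn, and the side common to $T_1$ and $T_2$ is a side of $Q$.
\end{lem}

\begin{proof}
Draw $\Phi(T_1)$ and $\Phi(T_2)$ inside the planar quadrilateral $\Phi(Q)$, and
let $h_k$ be the homothety of the plane with $h_k(T_k)=\Phi(T_k)$. Choose two
ellipses $E$ and $F$ that circumscribe $Q$. Their boundaries meet exactly in the
corners of $Q$. By (\ref{SameP}), ellipses $E'$ and $F'$ of the same shapes
circumscribe $\Phi(Q)$. The ellipses $h_k(E)$ and $E'$ have the same shape and
pass through the corners of $\Phi(T_k)$, so they are equal. Likewise
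$h_k(F)=F'$. Hence $h_k(Q)=\Phi(Q)$.

The homothety $h_1^{-1}h_2$ preserves $Q$. If it is not the identity, then it is
a half-turn and $Q$ is a parallelogram. If $T_1$ and $T_2$ shared a diagonal,
the half-turn would carry $T_2$ to $T_1$. We would then have
$\Phi(T_2)=h_2(T_2)=h_1(T_1)=\Phi(T_1)$, although $\Phi$ is injective.
\end{proof}

\section{Isomorphisms and homotheties} \label{Gluing}

Let $\Sigma\subset\K$ consist of the shapes of the vertices, together with the
shapes of the planar strips that are parallel to a side of some triangle that
is a $2$-cell. By Proposition \ref{Triangle}, this set is the same for $X$ and
$X'$. It is countable, because the vectors that join cone points of a subconic
lie in the group generated by the edge vectors of a triangulation of $Y$.

Call a point $z$ in the interior of $\K$ {\em generic} if it lies on no line
through two points of $\Sigma$. Generic points are dense. A generic $z$ is not
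the shape of a vertex, and by Proposition \ref{Hull} it is not in $P_Q$ for any
$1$-cell $Q$. So each ellipse of shape $z$ in $\Scal_3(X)$ has exactly three
cone points. By Theorem \ref{Delaunay}, the $2$-cells $T$ with $z\in P_T$
triangulate $X$. By (\ref{SameP}), their images under $\Phi$ triangulate $X'$.

\begin{lem} \label{Glue}
Let $z$ be generic, and let $T_+$ and $T_-$ be triangles of this triangulation
that are adjacent along a side $e$. Then $\phi_{T_+}$ and $\phi_{T_-}$ have the
same ratio and agree on $e$.
\end{lem}

\begin{proof}
Choose coordinates $(x,y)$ in which $z$ is the round shape and
$e=[-1,1]\times\{0\}$. Let $o$ be the midpoint of $e$, and set
\[ q_{\alpha,\beta}~=~x^2-1+\alpha y^2+\beta y,\qquad
 \Pi~=~\left\{(\alpha,\beta)\in[0,1]\times\R~|~
 q_{\alpha,\beta}\geq0\text{ on }D_o\right\}. \]
The shapes of the $q_{\alpha,\beta}$ lie on the line through $z$ and the shape
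of the horizontal strips. The latter shape is in $\Sigma$, and $z$ is generic.
Hence {\em no point of $\Pi$ defines a rigid subconic}. It follows that
$\alpha>0$ on $\Pi$. Indeed, $\{q_{0,\beta}<0\}$ is either the interior of a
parabola, which (F3) excludes, or the strip $|x|<1$, which would be rigid by
Lemma \ref{Strip}. So each point of $\Pi$ defines an immersed ellipse that has
at most four cone points, two of which are the ends of $e$.

Each $d=(x,y)\in D_o$ other than an end of $e$ has $y\neq0$. It confines $\Pi$
to a half-plane bounded by the line
\[ \Lambda_d:\quad \beta~=~\frac{1-x^2}{y}-\alpha y . \]
The third corners $d_+$ and $d_-$ of $T_+$ and $T_-$ bound $\beta$ from opposite
sides. Thus $\Pi$ is compact and convex. By Lemma \ref{Perturb}, only finitely
many of the half-planes matter near any point of $\Pi$. The line $\alpha=1$
meets $\Pi$ in the segment whose ends are the circumscribed discs of $T_+$ and
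$T_-$. These discs are distinct, as each has only three cone points. The discs
strictly between them have only two cone points, so Lemma \ref{Perturb} shows
that $\Pi$ has nonempty interior. Therefore $\Pi$ is a convex polygon with one
side on $\alpha=1$.

Follow the other sides of $\Pi$ from the disc of $T_+$ to the disc of $T_-$.
They lie on lines $\Lambda_{d_0},\dots,\Lambda_{d_m}$, where $d_0=d_+$ and
$d_m=d_-$. Let $T_k$ be the triangle spanned by $e$ and $d_k$. At the corner of
$\Pi$ where $\Lambda_{d_k}$ meets $\Lambda_{d_{k+1}}$, the cone points of the
ellipse are exactly $d_k$, $d_{k+1}$ and the ends of $e$. They form a $1$-cell
$Q_k$, which contains the $2$-cells $T_k$ and $T_{k+1}$.

The two lines have different slopes, so $d_k$ and $d_{k+1}$ have different
$y$-coordinates. Hence $Q_k$ is not a parallelogram with $e$ as a side. By Lemma
\ref{Quadrilateral}, $\phi_{T_k}$ and $\phi_{T_{k+1}}$ are restrictions of one
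homothety. In particular, they have the same ratio and agree on $e$. Since
$T_0=T_+$ and $T_m=T_-$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
Fix a generic $z$. By Lemma \ref{Glue}, the maps $\phi_T$ with $z\in P_T$ fit
together to give a map $\phi_z:X\to X'$ that has the form $x\mapsto rx+v$ in
charts. The same construction applied to $\Phi^{-1}$ gives a continuous map
$X'\to X$ that inverts $\phi_z$ on each open triangle, and hence everywhere.
Thus $\phi_z$ is a homothety.
\end{proof}

\section{Isomorphisms induced by homotheties} \label{Induced}

We first check that no vertex is isolated.

\begin{lem} \label{Five}
Each vertex is a face of at least five $1$-cells.
\end{lem}

\begin{proof}
For an ellipse, Lemma \ref{Evenness} gives $n(n-3)/2\geq5$ of them. For a strip,
choose two consecutive cone points on each boundary line. In suitable affine
coordinates they are $(\pm a,0)$ and $(\pm b,1)$. The polynomial
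\[ y(y-1)+\epsilon\left(x^2-a^2(1-y)-b^2y\right),\qquad \epsilon>0, \]
defines an ellipse through these four points. For small $\epsilon$, the part of
the closed ellipse outside the open strip lies in the rectangles
$[-a,a]\times[-2\epsilon a^2,0]$ and $[-b,b]\times[1,1+2\epsilon b^2]$. By (F1)
and (F2), for small $\epsilon$ the ellipse is immersed and has exactly these
four cone points. Fixing one pair and varying the other gives infinitely many
$1$-cells.
\end{proof}

\begin{remk} \label{Homeo}
In the topology given by the coefficients of the defining polynomials, the
cells can be recognized intrinsically. By Lemma \ref{Perturb}, $\Scal_3(X)$ is
locally a plane at each point of a $2$-cell. At each point of a $1$-cell, it is
locally four half-planes joined along a line. In view of Lemma \ref{Five}, the
$2$-cells are the components of the locally planar part. The $1$-cells are the
components of the part of the remainder that is locally a line. Hence each
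homeomorphism $\Scal_3(X)\to\Scal_3(X')$ is an isomorphism of cell complexes.
\end{remk}

\begin{proof}[Proof of Theorem \ref{Induce}]
Two homotheties $X\to X'$ that agree on an open set are equal. Hence, for each
$2$-cell $T$, the map $\phi_z$ is the same for all generic $z\in P_T$. It
extends $\phi_T$, and we denote it by $\phi_T$ as well.

We claim that $\phi_z$ does not depend on the generic point $z$. The interior
of $\K$ stays connected when the countable set $\Sigma$ is removed. So it
suffices to show that $\phi_z$ is constant for generic $z$ near each interior
point $w\notin\Sigma$. The tiles that Theorem \ref{Delaunay} gives for the shape
$w$ are triangles and quadrilaterals. If some tile $T$ is a triangle, then $w$
is an interior point of $P_T$ by Lemma \ref{Perturb}, and we are done.

Suppose that all tiles are quadrilaterals. Let $Q$ be one of them, with corners
$a_1,a_2,a_3,a_4$ in cyclic order, and put $T_1=a_1a_2a_3$ and $T_2=a_1a_2a_4$.
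For a shape near $w$, let $q_1$ and $q_2$ be the polynomials with part of degree
two (\ref{Klein}) that vanish at the corners of $T_1$ and $T_2$, respectively.
Then $q_1-q_2$ is affine and vanishes on the line $a_1a_2$, so it has the same
sign at $a_3$ and at $a_4$. Hence $q_1(a_4)\geq0$ or $q_2(a_3)\geq0$. By Lemma
\ref{Perturb}, $P_{T_1}\cup P_{T_2}$ is a neighbourhood of $w$. Both sets
contain generic points arbitrarily close to $w$. Therefore the values of
$\phi_z$ near $w$ are exactly $\phi_{T_1}$ and $\phi_{T_2}$, and this unordered
pair does not depend on $Q$. If the two maps were different, then by Lemma
\ref{Quadrilateral} every tile would be a parallelogram on which
$\phi_{T_1}^{-1}\phi_{T_2}$ is the half-turn. Since $X$ is not a staircase, the
claim follows.

The common value $\phi$ of the $\phi_z$ carries each $2$-cell $T$ to $\Phi(T)$.
A face of a $2$-cell is determined among its faces by its set of shapes, which
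both $\phi$ and $\Phi$ preserve. By Lemmas \ref{Realize} and \ref{Five}, every
cell is a face of a $2$-cell. So $\phi$ induces $\Phi$.

Finally, suppose that $X$ were a simply connected staircase. The developing map
would intertwine its homothety with a single half-turn of the plane. The
centres of two adjacent tiles would both develop to the fixed point of that
half-turn, which is impossible.
\end{proof}

\begin{exam} \label{Torus}
Let $X=(\R^2\setminus\Z^2)/\Z^2$. Among any five lattice points, two have a
lattice point as their midpoint, so there are no rigid ellipses. Each $2$-cell
$T$ is a lattice triangle of area $1/2$. Its proper faces are the three strips
parallel to its sides and the three lattice parallelograms of which it is a
half. The distinct $2$-cell $-T$ has the same proper faces. Exchanging $T$ and
$-T$, and fixing every other cell, therefore gives an automorphism that
preserves shapes. No homothety induces it, because a homothety of $X$ fixes
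either all of the $2$-cells or none of them.

Removing the strips from this $\Scal_3(X)$ leaves infinitely many
thrice-punctured spheres, glued along arcs in the pattern of the Farey tree.
This space is not homotopy equivalent to $X$. So the homotopy equivalence that
is stated in \cite[\S 8]{BJ}, and used there to pass to the universal cover,
does not hold in general. The proof above does not rely on it.
\end{exam}

\section{The Veech group} \label{SectionVeech}

\begin{proof}[Proof of Corollary \ref{VeechGroup}]
An affine homeomorphism with differential $\pm g$ induces an automorphism with
the stated property. Conversely, let $gX$ be the surface obtained by composing
the charts of $X$ with $g$. It has the same complex as $X$, with each subconic
$U$ replaced by $gU$. The given automorphism is thus an isomorphism
$\Scal_3(gX)\to\Scal_3(X)$ that preserves shapes. Theorem \ref{Main} provides an
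affine homeomorphism of $X$ with differential $rg$. Since $X$ has finite area,
$r=\pm1$.
\end{proof}

The sign cannot be removed. The identity automorphism satisfies the condition
for $g=-I$, whether or not $-I$ belongs to $\Gamma(X)$.

\end{document}
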